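\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\enspace}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE A short existence proof for a hyperbolic-parabolic damage system with mixed boundary conditions on non-smooth domains\par}
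\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heinemann and Kraus proved the existence of weak solutions for a system that couples undamped elastic waves with irreversible damage on a Lipschitz domain. We give a short and self-contained proof of their theorem. A staggered time-discretization satisfies the energy-dissipation inequality without remainder, and the limit in the damage law is taken by truncation and weak lower semicontinuity. The proof has a single limit passage. It needs neither a regularization of the system nor strong convergence of any gradient, and it works for every exponent $p>1$ of the $p$-Laplacian.
\end{abstract}

\noindent{\it Keywords:} Hyperbolic-parabolic systems, rate-dependent damage, weak solutions, staggered time-discretization, lower semicontinuity.

\section{Introduction}

In the damage model of Fr\'emond and Nedjar \cite{FN96}, the state of a body $\Omega\subseteq\R^n$ consists of a displacement $u$ and a scalar field $z$, which decreases from $1$ (sound material) towards $0$ (maximal damage). With inertia, and without viscous stresses, the evolution is governed by
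\begin{subequations}\label{eq:system}
\begin{align}
&\partial_{tt}u-\operatorname{div}W_{,e}(\e(u),z)=\ell,\\
&\partial_tz-\Delta_pz+W_{,z}(\e(u),z)+f'(z)+\xi+\varphi=0,\\
&\xi\in\partial I_{[0,\infty)}(z),\qquad \varphi\in\partial I_{(-\infty,0]}(\partial_tz)
\end{align}
\end{subequations}
in $\Omega\times(0,T)$. Here $\e(u)$ is the symmetric part of $\nabla u$, $\Delta_pz=\operatorname{div}(|\nabla z|^{p-2}\nabla z)$, $\ell$ is a volume force, $f$ is a potential, and
\[
W(e,z)=h(z)Q(e),\qquad Q(e):=\tfrac12\CC e:e,
\]
is the elastic energy density. The subgradients $\xi$ and $\varphi$ of the indicator functions enforce $z\ge0$ and $\partial_tz\le0$. The initial and boundary conditions are
\begin{subequations}\label{eq:ibc}
\begin{align}
&u(0)=u^0,\quad\partial_tu(0)=v^0,\quad z(0)=z^0,\quad u=b\ \text{ on }\GD,\label{eq:ic}\\
&W_{,e}(\e(u),z)\nu=0\ \text{ on }\partial\Omega\setminus\GD,\qquad\nabla z\cdot\nu=0\ \text{ on }\partial\Omega.
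\end{align}
\end{subequations}

Heinemann and Kraus \cite{HK15a} proved that \eqref{eq:system}--\eqref{eq:ibc} has a weak solution if $n\le3$ and $p>n$. In their notion of solution the damage law is expressed by a one-sided variational inequality and an energy-dissipation inequality. The purpose of this paper is to give a simpler proof of that theorem. There are three difficulties, and we treat them as follows.

\begin{itemize}
\item \emph{The energy-dissipation inequality.}
The implicit scheme of \cite{HK15a} produces a remainder which is controlled through $L^4$-bounds for the strain. For this reason a fourth-order term is added there to the force balance, the data are smoothed, and two limits are taken in succession. We update $u$ and $z$ one after the other and replace $h'$ and $f'$ by divided differences. No remainder appears, so the original system can be discretized with the original data.

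\item \emph{The limit in the $p$-Laplacian.}
In \cite{HK15a}, strong convergence of $\nabla z$ is established in each of the two limits, with the help of an approximation lemma for constrained test functions. We keep the discrete damage law in terms of the energy $\cP(y)=\frac1p\int_\Omega|\nabla y|^p\dx$ and test it with the minimum of the discrete solution and a given function. The identity
\begin{equation}\label{eq:lattice}
\cP(\min\{y_1,y_2\})+\cP(\max\{y_1,y_2\})=\cP(y_1)+\cP(y_2)
\end{equation}
then puts all terms that depend on the time step on the smaller side of the inequality, where weak lower semicontinuity suffices.

\item \emph{The subgradient $\xi$.}
In \cite{HK15a} it is obtained from an extension lemma for variational inequalities and from weak limits of truncated strains. We compare the limit $z$ with $(z-s\psi)^+$, where $\psi\ge0$, and let $s\searrow0$. This gives the variational inequality directly, and $\xi$ can be read off from it.
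\end{itemize}

Besides basic functional analysis and integration theory, we use only Korn's inequality, Rellich's theorem and the chain rule for the positive part. The argument also yields somewhat more than the original statement. It covers all $n\ge1$ and $p>1$ and any measurable Dirichlet part, and it gives the energy-dissipation inequality at every time. The explicit formula for $\xi$, which \cite{HK15a} obtains for the regularized system, holds for the solution itself.

We next describe the closest earlier work and the origin of the ideas we use.

\begin{itemize}
\item The notion of weak solution goes back to \cite{HK11,HK13}, where the force balance is quasi-static. The method of \cite{HK15a} is extended to a model with phase separation in \cite{HK15b}. The case $p=2$ is reached in \cite{HK13} and, for thermoviscoelastic materials, in \cite{RR15} by removing a $p$-Laplacian regularization.

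\item Lasarzik, Rocca and Rossi \cite{LRR24} construct weak solutions for $p=2$ by time-discretization, without a higher-order regularization. Their existence theorem concerns viscoelastic materials with a convex elastic coefficient that vanishes on $(-\infty,0]$, and $z\ge0$ follows from a maximum principle. Roub\'\i\v cek \cite{Rou19} treats viscoelastic models with unidirectional rate-dependent damage by the Galerkin method, under conditions that give $\xi=0$. These results do not contain the theorem of \cite{HK15a}, where there is no viscous stress, $h$ need not be convex, and the constraint $z\ge0$ may be active.

\item Staggered schemes were used for dynamic phase-field fracture by Larsen, Ortner and S\"uli \cite{LOS10}. Caponi \cite{Cap20} treats a variant without viscous stresses, in which the rate of the phase field is controlled in a Sobolev norm. Divided differences are a classical way to obtain an exact discrete chain rule, see \cite{Gon96}. Their combination with a staggered scheme, including the minimization of a primitive, is taken from Roub\'\i\v cek and Panagiotopoulos \cite[Section~4]{RP17}.

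\item Truncated comparison functions were used for rate-independent damage by Mielke and Roub\'\i\v cek \cite{MR06} when $p>n$. Thomas and Mielke \cite{TM10} reached all $p>1$ by taking a minimum with the approximating sequence. Our limit passage is a variant of their idea for the rate-dependent law. The use of \eqref{eq:lattice} and of the variation $(z-s\psi)^+$ is familiar from obstacle and free boundary problems.
\end{itemize}

Thus the individual devices are known. Our contribution is to show that, in combination, they make the regularization and the auxiliary lemmas of \cite{HK15a} unnecessary.

\medskip\noindent\textbf{Structure of the paper}

\smallskip\noindent
Section~\ref{sec:prelim} fixes the notation and records one elementary lemma. The theorem is stated in Subsection~\ref{sec:notion}. The discrete solutions are constructed in Subsection~\ref{sec:discrete}, and the limit is taken in Subsection~\ref{sec:limit}.

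\section{Notation and preliminaries}\label{sec:prelim}

Let $n\ge1$, $p\in(1,\infty)$ and $T>0$. Let $\Omega\subseteq\R^n$ be a bounded Lipschitz domain and $\GD\subseteq\partial\Omega$ a measurable set. We put $\Omega_T:=\Omega\times(0,T)$ and
\[
V:=\{\phi\in H^1(\Omega;\R^n)\mid \phi=0\text{ on }\GD\},\qquad
Z_+:=\{\psi\in W^{1,p}(\Omega)\cap L^\infty(\Omega)\mid\psi\ge0\}.
\]
The product and norm of $L^2(\Omega)$, for scalar, vector or matrix fields, are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$. The space $V$ is dense in $L^2(\Omega;\R^n)$, so the latter embeds into $V^*$. We write $r^+=\max\{r,0\}$, and $\chi_A$ is the characteristic function of $A$. The stiffness tensor satisfies $\CC_{ijkl}=\CC_{jikl}=\CC_{klij}$ and $\CC e:e\ge c_0|e|^2$ for all symmetric matrices $e$, where $c_0>0$.

We use three standard facts about Sobolev spaces.
\begin{itemize}
\item Korn's inequality \cite{Nit81}: $\|\phi\|_{H^1}\le C(\|\phi\|+\|\e(\phi)\|)$ for all $\phi\in H^1(\Omega;\R^n)$.
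\item Rellich's theorem: the embedding $W^{1,p}(\Omega)\hookrightarrow L^p(\Omega)$ is compact.
\item If $y\in W^{1,p}(\Omega)$, then $y^+\in W^{1,p}(\Omega)$ and $\nabla y^+=\chi_{\{y>0\}}\nabla y$, see \cite[Lemma~7.6]{GT01}. Hence $\cP(y^+)\le\cP(y)$. Moreover \eqref{eq:lattice} holds, because at almost every point the gradients of $y_1-(y_1-y_2)^+$ and $y_2+(y_1-y_2)^+$ are $\nabla y_1$ and $\nabla y_2$ in some order.
\end{itemize}

We say that $a_k\to a$ \emph{boundedly} if the functions $a_k$ are uniformly bounded and converge to $a$ in measure. This convergence is preserved under products and under composition with continuous functions.

\begin{lemma}\label{lem:lsc}
Let $U$ have finite measure, let $a_k\to a$ boundedly on $U$, and let $e_k\wto e$ weakly in $L^2(U)$. Then $a_ke_k\wto ae$ weakly in $L^2(U)$. If $a_k\ge0$ and the $e_k$ take values in the symmetric matrices, then
\[
\int_UaQ(e)\le\liminf_{k\to\infty}\int_Ua_kQ(e_k).
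\]
\end{lemma}

\begin{proof}
By dominated convergence, $a_k\phi\to a\phi$ strongly in $L^2(U)$ for each $\phi\in L^2(U)$. This gives the first claim. For the second, integrate the inequality $a_kQ(e_k)\ge a_kQ(e)+a_k\CC e:(e_k-e)$ and pass to the limit on the right.
\end{proof}

\section{Analysis of the damage system}\label{sec:main}

\subsection{Weak solutions and the existence theorem}\label{sec:notion}

\textbf{Assumptions on the coefficients and the data}

\smallskip\noindent
Let $f,h\in C^1([0,1])$ satisfy $f\ge0$, $h\ge\eta>0$ and $h'\ge0$. Let
\begin{align*}
&u^0\in H^1(\Omega;\R^n),\qquad v^0\in L^2(\Omega;\R^n),\qquad z^0\in W^{1,p}(\Omega)\text{ with }0\le z^0\le1,\\
&\ell\in L^2(0,T;L^2(\Omega;\R^n)),\qquad b\in H^1(0,T;H^1(\Omega;\R^n))\cap H^2(0,T;L^2(\Omega;\R^n)),
\end{align*}
and let $u^0-b(0)\in V$. This compatibility condition is implicit in \cite{HK15a}. It is necessary for \eqref{eq:ic}, since every $u$ in the class below is weakly continuous with values in $H^1(\Omega;\R^n)$.

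\medskip\noindent\textbf{Weak formulation}

\smallskip\noindent
The free energy, the stress and the driving force of the damage are
\begin{gather*}
\cF(u,z):=\cP(z)+\int_\Omega\big(h(z)Q(\e(u))+f(z)\big)\dx,\\
\sigma:=h(z)\CC\e(u),\qquad q:=h'(z)Q(\e(u))+f'(z).
\end{gather*}
Thus $\sigma=W_{,e}(\e(u),z)$ and $q=W_{,z}(\e(u),z)+f'(z)$.

\begin{definition}[Weak solutions]\label{def:weak}
A triple $(u,z,\xi)$ with
\begin{align*}
&u\in L^\infty(0,T;H^1(\Omega;\R^n))\cap W^{1,\infty}(0,T;L^2(\Omega;\R^n))\cap H^2(0,T;V^*),\\
&z\in L^\infty(0,T;W^{1,p}(\Omega))\cap H^1(0,T;L^2(\Omega)),\qquad\xi\in L^1(\Omega_T)
\end{align*}
is a weak solution of \eqref{eq:system}--\eqref{eq:ibc} if \eqref{eq:ic} holds, if $0\le z\le1$ and $\partial_tz\le0$ a.e.\ in $\Omega_T$, and if the following conditions hold for a.e.\ $t\in(0,T)$:
\begin{itemize}
\item the force balance
\begin{equation}\label{eq:force}
\langle\partial_{tt}u,\phi\rangle_V+(\sigma,\e(\phi))=(\ell,\phi)\qquad\text{for all }\phi\in V;
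\end{equation}
\item the damage inequality and the subgradient condition
\begin{align}
\int_\Omega\big(|\nabla z|^{p-2}\nabla z\cdot\nabla\psi+(\partial_tz+q+\xi)\psi\big)\dx&\le0\qquad\text{for all }\psi\in Z_+,\label{eq:damage}\\
\int_\Omega\xi(\psi-z)\dx&\le0\qquad\text{for all }\psi\in Z_+;\label{eq:subgradient}
\end{align}
\item the energy-dissipation inequality
\begin{equation}\label{eq:energy}
\cF(u(t),z(t))+\tfrac12\|\partial_tu(t)\|^2+\int_0^t\|\partial_tz\|^2\ds
\le\cF(u^0,z^0)+\tfrac12\|v^0\|^2+\mathcal W_{ext}(0,t),
\end{equation}
where
\begin{align*}
\mathcal W_{ext}(0,t):={}&\int_0^t\Big((\sigma,\e(\partial_tb))-(\partial_tu,\partial_{tt}b)+(\ell,\partial_tu-\partial_tb)\Big)\ds\\
&+(\partial_tu(t),\partial_tb(t))-(v^0,\partial_tb(0)).
\end{align*}
\end{itemize}
\end{definition}

For $p>n$, all functions in $W^{1,p}(\Omega)$ are bounded, and this is exactly the definition of \cite{HK15a}. There \eqref{eq:damage} is written with the test function $\zeta=-\psi$. The main theorem of \cite{HK15a} is therefore contained in the following statement.

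\begin{theorem}[Existence of weak solutions]\label{thm:main}
Under the above assumptions, \eqref{eq:system}--\eqref{eq:ibc} has a weak solution. It satisfies \eqref{eq:energy} for every $t\in[0,T]$, and its subgradient is
\begin{equation}\label{eq:xi}
\xi=-\chi_{\{z=0\}}\,q^+.
\end{equation}
\end{theorem}

\subsection{Existence of solutions for a time-discrete system}\label{sec:discrete}

We work with the velocity relative to the boundary datum, $w=\partial_tu-\partial_tb$, and accordingly set
\[
w^0:=v^0-\partial_tb(0),\qquad L:=\ell-\partial_{tt}b\in L^2(0,T;L^2(\Omega;\R^n)).
\]
The divided difference of $h$ is
\[
h[r,r']:=\int_0^1h'\big(\theta r+(1-\theta)r'\big)\,\mathrm d\theta,\qquad r,r'\in[0,1],
\]
and $f[r,r']$ is defined in the same way. Both are continuous on $[0,1]^2$. We have $h[r,r']\ge0$ and
\begin{equation}\label{eq:chain}
h[r,r]=h'(r),\qquad h[r,r']\,(r-r')=h(r)-h(r'),
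\end{equation}
and \eqref{eq:chain} also holds for $f$.

Let $M\in\N$, $\tau:=T/M$ and $I_m:=((m-1)\tau,m\tau]$. Starting from $(u^0,w^0,z^0)$, we perform two steps for each $m=1,\dots,M$.

\begin{itemize}
\item \emph{Elastic step.} Find $w^m\in V$ such that
\begin{equation}\label{eq:ustep}
(w^m-w^{m-1},\phi)+\tau(\sigma^m,\e(\phi))=\int_{I_m}(L,\phi)\ds\qquad\text{for all }\phi\in V,
\end{equation}
where $u^m:=u^{m-1}+\tau w^m+\int_{I_m}\partial_tb\ds$ and $\sigma^m:=h(z^{m-1})\CC\e(u^m)$.

\item \emph{Damage step.} For $r\in[0,1]$ define the function
\[
G^m(r):=\frac{r-z^{m-1}}{\tau}+h[r,z^{m-1}]\,Q(\e(u^m))+f[r,z^{m-1}]
\]
on $\Omega$. Find $z^m\in K^m:=\{y\in W^{1,p}(\Omega)\mid0\le y\le z^{m-1}\}$ such that
\begin{equation}\label{eq:zstep}
\cP(z^m)+\int_\Omega G^m(z^m)(z^m-y)\dx\le\cP(y)\qquad\text{for all }y\in K^m.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:solvable}
Both steps have a solution.
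\end{lemma}

\begin{proof}
Equation \eqref{eq:ustep} is a linear problem for $w^m$ with the bilinear form $(w,\phi)+\tau^2(h(z^{m-1})\CC\e(w),\e(\phi))$. This form is coercive on $V$ by Korn's inequality, so the Lax--Milgram lemma applies.

The function $G^m$ is continuous in $r$, and $\sup_r|G^m(r)|\in L^1(\Omega)$. Consider
\[
J(y):=\cP(y)+\int_\Omega\int_0^{y(x)}G^m(r)(x)\,\mathrm dr\dx,\qquad y\in K^m.
\]
The second term is bounded on $K^m$. Hence a minimizing sequence is bounded in $W^{1,p}(\Omega)$, and a subsequence converges weakly and a.e.\ to some $z^m\in K^m$. By lower semicontinuity of $\cP$ and dominated convergence, $z^m$ minimizes $J$. For $y\in K^m$ and $s\in(0,1]$ put $y_s:=z^m+s(y-z^m)\in K^m$. Convexity of $\cP$ gives
\[
0\le\frac{J(y_s)-J(z^m)}{s}\le\cP(y)-\cP(z^m)+\frac1s\int_\Omega\int_{z^m(x)}^{y_s(x)}G^m(r)(x)\,\mathrm dr\dx,
\]
and $s\searrow0$ yields \eqref{eq:zstep}.
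\end{proof}

For $t\in I_m$ we set $t_\tau:=m\tau$ and
\[
(u_\tau,w_\tau,\sigma_\tau,z_\tau,z_\tau^-)(t):=(u^m,w^m,\sigma^m,z^m,z^{m-1}),\qquad
d_\tau:=\frac{z_\tau-z_\tau^-}{\tau}.
\]
On $I_m$, the function $G^m(z^m)$ equals
\[
g_\tau:=d_\tau+h[z_\tau,z_\tau^-]\,Q(\e(u_\tau))+f[z_\tau,z_\tau^-].
\]
By construction $0\le z_\tau\le z_\tau^-\le1$ and $u_\tau(t)-b(t_\tau)\in V$. Summation over the time steps gives, for $t\in(0,T]$ and $\phi\in V$,
\begin{gather}
u_\tau(t)=u^0+\int_0^{t_\tau}(w_\tau+\partial_tb)\ds,\qquad z_\tau(t)=z^0+\int_0^{t_\tau}d_\tau\ds,\label{eq:primitive}\\
(w_\tau(t),\phi)=(w^0,\phi)+\int_0^{t_\tau}\big((L,\phi)-(\sigma_\tau,\e(\phi))\big)\ds.\label{eq:dforce}
\end{gather}

\begin{lemma}[Discrete inequalities]\label{lem:discrete}
For every $t\in(0,T]$ and $y\in Z_+$,
\begin{equation}\label{eq:ddamage}
\cP(\max\{z_\tau(t),y\})+\int_\Omega g_\tau(t)\,(z_\tau(t)-y)^+\dx\le\cP(y)
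\end{equation}
and
\begin{multline}\label{eq:denergy}
\cF(u_\tau(t),z_\tau(t))+\tfrac12\|w_\tau(t)\|^2+\int_0^{t_\tau}\|d_\tau\|^2\ds\\
\le\cF(u^0,z^0)+\tfrac12\|w^0\|^2+\int_0^{t_\tau}\big((L,w_\tau)+(\sigma_\tau,\e(\partial_tb))\big)\ds.
\end{multline}
\end{lemma}

\begin{proof}
For \eqref{eq:ddamage}, test \eqref{eq:zstep} with $\min\{z^m,y\}=z^m-(z^m-y)^+\in K^m$ and use \eqref{eq:lattice}.

For \eqref{eq:denergy}, test \eqref{eq:ustep} with $w^m$ and insert $\tau w^m=u^m-u^{m-1}-\int_{I_m}\partial_tb\ds$ in the stress term. Since $\frac12\|\cdot\|^2$ and $\cF(\cdot,z^{m-1})$ are convex,
\begin{multline*}
\cF(u^m,z^{m-1})+\tfrac12\|w^m\|^2\\
\le\cF(u^{m-1},z^{m-1})+\tfrac12\|w^{m-1}\|^2+\int_{I_m}\big((L,w^m)+(\sigma^m,\e(\partial_tb))\big)\ds.
\end{multline*}
By \eqref{eq:chain}, inequality \eqref{eq:zstep} with $y=z^{m-1}$ is precisely
\[
\cF(u^m,z^m)+\tau^{-1}\|z^m-z^{m-1}\|^2\le\cF(u^m,z^{m-1}).
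\]
Add the two inequalities and sum over $m$.
\end{proof}

\begin{lemma}[A priori estimates]\label{lem:apriori}
There is a constant $C$, independent of $\tau$ and $t\in(0,T]$, such that
\[
\|u_\tau(t)\|_{H^1}+\|w_\tau(t)\|+\|\sigma_\tau(t)\|+\|z_\tau(t)\|_{W^{1,p}}+\|d_\tau\|_{L^2(\Omega_T)}\le C.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the largest of the finitely many values of the left-hand side of \eqref{eq:denergy}. Since $\eta\le h\le C$ and $f\ge0$, we have $\|w_\tau(t)\|+\|\e(u_\tau(t))\|+\|\sigma_\tau(t)\|\le C\sqrt Y$ for all $t$. So \eqref{eq:denergy} gives $Y\le C+C\sqrt Y$, and hence $Y\le C$. The remaining bounds follow from $0\le z_\tau\le1$, from \eqref{eq:primitive} and from Korn's inequality.
\end{proof}

\subsection{Passage to the time-continuous system}\label{sec:limit}

By Lemma~\ref{lem:apriori} there is a sequence $\tau\searrow0$ along which $w_\tau\wto w$ and $d_\tau\wto d$ weakly in $L^2(\Omega_T)$. No further subsequence will be needed. Define
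\begin{equation}\label{eq:limit}
u(t):=u^0+\int_0^t(w+\partial_tb)\ds,\qquad z(t):=z^0+\int_0^td\ds,
\end{equation}
and let $\sigma$ and $q$ be associated with $(u,z)$ as in Subsection~\ref{sec:notion}.

\begin{lemma}\label{lem:conv}
After a change of $w$ on a null set of times, we have for every $t\in(0,T]$
\begin{subequations}\label{eq:conv}
\begin{align}
&u_\tau(t)\wto u(t)\ \text{ in }H^1(\Omega;\R^n),&&z_\tau(t)\wto z(t)\ \text{ in }W^{1,p}(\Omega),\label{eq:conv1}\\
&z_\tau(t),\,z_\tau^-(t)\to z(t)\ \text{ boundedly},&&\sigma_\tau(t)\wto\sigma(t)\ \text{ in }L^2(\Omega;\R^{n\times n}),\label{eq:conv2}\\
&w_\tau(t)\wto w(t)\ \text{ in }L^2(\Omega;\R^n),\label{eq:conv3}
\end{align}
\end{subequations}
and
\begin{equation}\label{eq:wforce}
(w(t),\phi)=(w^0,\phi)+\int_0^t\big((L,\phi)-(\sigma,\e(\phi))\big)\ds\qquad\text{for all }\phi\in V.
\end{equation}
Moreover, $z_\tau,z_\tau^-\to z$ boundedly on $\Omega_T$, and $\e(u_\tau)\wto\e(u)$ weakly in $L^2(\Omega_T)$.
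\end{lemma}

\begin{proof}
Since $t_\tau\to t$, formulas \eqref{eq:primitive} and \eqref{eq:limit} show that $u_\tau(t)\wto u(t)$ and $z_\tau(t)\wto z(t)$ in $L^2(\Omega)$. The bounds of Lemma~\ref{lem:apriori} improve this to \eqref{eq:conv1}. Rellich's theorem and the estimate $\|z_\tau(t)-z_\tau^-(t)\|\le\sqrt\tau\,\|d_\tau\|_{L^2(\Omega_T)}$ give the first part of \eqref{eq:conv2}. The second part then follows from Lemma~\ref{lem:lsc}. Dominated convergence in time yields the two assertions on $\Omega_T$.

Again by dominated convergence, the right-hand side of \eqref{eq:dforce} tends to that of \eqref{eq:wforce}. As $w_\tau(t)$ is bounded in $L^2(\Omega;\R^n)$ and $V$ is dense in this space, $w_\tau(t)$ has a weak limit for every $t$, and the limit satisfies \eqref{eq:wforce}. By dominated convergence it agrees for a.e.\ $t$ with the weak limit $w$ of $w_\tau$ in $L^2(\Omega_T)$.
\end{proof}

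\noindent\textbf{Proof of Theorem~\ref{thm:main}}

\step{To \eqref{eq:ic}, \eqref{eq:force} and the regularity:}
The bounds of Lemma~\ref{lem:apriori} pass to the weak limits, and so do the conditions $0\le z_\tau\le1$, $d_\tau\le0$ and $u_\tau(t)-b(t_\tau)\in V$. By \eqref{eq:limit} we have $u(0)=u^0$, $z(0)=z^0$, $\partial_tz=d$ and $\partial_tu=w+\partial_tb$. Identity \eqref{eq:wforce} says that $w\in H^1(0,T;V^*)$, $w(0)=w^0$ and $\langle\partial_tw,\phi\rangle_V=(L,\phi)-(\sigma,\e(\phi))$. By the definitions of $w^0$ and $L$, this means that $u\in H^2(0,T;V^*)$, that $\partial_tu(0)=v^0$ and that \eqref{eq:force} holds.

\step{To \eqref{eq:energy}:}
The case $t=0$ is trivial, so fix $t\in(0,T]$. The left-hand side of \eqref{eq:denergy} is lower semicontinuous under the convergences \eqref{eq:conv} and $d_\tau\wto\partial_tz$. For the elastic energy this is Lemma~\ref{lem:lsc}. The right-hand side converges by \eqref{eq:conv} and dominated convergence. Therefore
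\begin{multline*}
\cF(u(t),z(t))+\tfrac12\|w(t)\|^2+\int_0^t\|\partial_tz\|^2\ds\\
\le\cF(u^0,z^0)+\tfrac12\|w^0\|^2+\int_0^t\big((L,w)+(\sigma,\e(\partial_tb))\big)\ds.
\end{multline*}
Insert $w=\partial_tu-\partial_tb$ and $L=\ell-\partial_{tt}b$, and expand the squares. The terms quadratic in $b$ cancel because $\int_0^t(\partial_{tt}b,\partial_tb)\ds=\frac12\|\partial_tb(t)\|^2-\frac12\|\partial_tb(0)\|^2$. What remains is \eqref{eq:energy}.

\step{To \eqref{eq:damage} and \eqref{eq:subgradient}:}
Fix $\psi\in Z_+$, a number $s\in(0,1]$ and an interval $B\subseteq(0,T)$. Put
\[
y(t):=(z(t)-s\psi)^+\in Z_+.
\]
Then $y\le z$, $z-y=\min\{z,s\psi\}$ and $\cP(y)\le\cP(z-s\psi)$. We use $y(t)$ in \eqref{eq:ddamage} and integrate over $B$. With $r_\tau:=(z_\tau-y)^+$ this gives
\begin{equation}\label{eq:key}
\int_B\cP(\max\{z_\tau,y\})\dt+\int_B\int_\Omega g_\tau r_\tau\dx\dt\le\int_B\cP(z-s\psi)\dt.
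\end{equation}
We let $\tau\searrow0$ in the two terms on the left.

For each $t$, the functions $\max\{z_\tau(t),y(t)\}$ are bounded in $W^{1,p}(\Omega)$ and converge boundedly to $\max\{z(t),y(t)\}=z(t)$. Hence they converge weakly in $W^{1,p}(\Omega)$. By Fatou's lemma, the lower limit of the first term is at least $\int_B\cP(z)\dt$.

In the second term,
\[
g_\tau r_\tau=d_\tau r_\tau+f[z_\tau,z_\tau^-]\,r_\tau+h[z_\tau,z_\tau^-]\,r_\tau\,Q(\e(u_\tau)).
\]
On $\Omega_T$ we have $r_\tau\to\min\{z,s\psi\}$, $f[z_\tau,z_\tau^-]\to f'(z)$ and $h[z_\tau,z_\tau^-]\to h'(z)$ boundedly. We apply Lemma~\ref{lem:lsc} on $\Omega\times B$. The integrals of the first two summands converge. The integral of the third is lower semicontinuous because $h[z_\tau,z_\tau^-]\,r_\tau\ge0$.

Taking the lower limit in \eqref{eq:key} and dividing by $s$, we arrive at
\[
\int_B\int_\Omega(\partial_tz+q)\min\{z/s,\psi\}\dx\dt\le\int_B\frac{\cP(z-s\psi)-\cP(z)}{s}\dt.
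\]
Now let $s\searrow0$. On the left, $\min\{z/s,\psi\}\to\chi_{\{z>0\}}\psi$ boundedly and $\partial_tz+q\in L^1(\Omega_T)$. On the right, the difference quotients of $\frac1p|\cdot|^p$ are dominated by $(|\nabla z|+|\nabla\psi|)^p$. So dominated convergence applies on both sides. Since $B$ is arbitrary, we obtain for a.e.\ $t$
\begin{equation}\label{eq:sharp}
\int_\Omega\big(|\nabla z|^{p-2}\nabla z\cdot\nabla\psi+\chi_{\{z>0\}}(\partial_tz+q)\psi\big)\dx\le0.
\end{equation}
The exceptional set of times can be chosen independently of $\psi$. Indeed, for each $k\in\N$ the set $\{\psi\in Z_+\mid\psi\le k\}$ is separable in the $W^{1,p}$-norm, and the left-hand side of \eqref{eq:sharp} is continuous on it whenever $\partial_tz(t)+q(t)\in L^1(\Omega)$.

Finally, define $\xi$ by \eqref{eq:xi}. It belongs to $L^1(\Omega_T)$ because $q$ does. Since $\xi\le0$ and $\xi z=0$, condition \eqref{eq:subgradient} holds. Since $\partial_tz\le0$ and $q-q^+\le0$, we have
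\[
\partial_tz+q+\xi\le\chi_{\{z>0\}}(\partial_tz+q)\qquad\text{a.e.\ in }\Omega_T.
\]
Thus \eqref{eq:sharp} implies \eqref{eq:damage}, and the proof is complete.\hfill$\square$

\end{document}
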